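\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ep}{\epsilon}
\newcommand{\va}{\vec{a}}
\newcommand{\vm}{\vec{m}}
\newcommand{\inst}{\mathrm{inst}}
\newcommand{\pert}{\mathrm{pert}}
\newcommand{\pa}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\arccosh}{arccosh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\newtheorem*{main}{Main Theorem}

\begin{document}

\title{The Nekrasov Conjecture at All Couplings}
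\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Nekrasov conjecture identifies the limit of $\ep_1\ep_2\log Z^\inst$ with the instanton part of the Seiberg--Witten prepotential. It is known order by order in the coupling and, when $\ep_1+\ep_2=0$, in the weak coupling domain. For $\ep_1,\ep_2>0$ we determine the limit of the summed series at every positive coupling. We treat unitary, orthogonal and symplectic groups with fundamental matter, under a reality condition on the masses, and the unitary theory in five dimensions. Monopoles become massless at a critical coupling, and beyond it the limit is governed by singular Seiberg--Witten curves. As an application we prove Russo's conjecture on the large radius limit of the partition function of $S^4$, for asymptotically free $SU(r)$ theories with pairs of equal masses.
\end{abstract}

\maketitle

\tableofcontents

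\section{Introduction}

\subsection{Background}
Nekrasov \cite{Ne} conjectured that the Seiberg--Witten prepotential \cite{SW} can be recovered from the generating function $Z^\inst$ of equivariant volumes of instanton moduli spaces, by letting $\ep_1,\ep_2\to0$ in $\ep_1\ep_2\log Z^\inst$. As an identity of formal power series in the coupling $\Lambda$, this was proved by Nakajima--Yoshioka \cite{NY1,NY2} and Braverman--Etingof \cite{BE}, and extended to noncompact toric surfaces by Gasparim--Liu \cite{GL}. Nekrasov--Okounkov \cite{NO} proved it for the summed series when $\ep_1+\ep_2=0$. Their theorem holds for Coulomb parameters in the weak coupling domain \cite[Theorem 1]{Ok}. For $SU(2)$ this domain is $|a|>4\Lambda/\pi$, and its boundary is the point where the monopole becomes massless.

These results do not describe $Z^\inst$ at strong coupling. Yet that region cannot be avoided on the four-sphere, whose partition function is an integral of $|Z|^2$ over \emph{all} $a$, with $\ep_1=\ep_2>0$ \cite{Pe}. Russo \cite{Ru1} conjectured that the large radius limit of this integral is given by the prepotential at the point where the magnetic periods vanish (see also \cite{HK,Ru2}). He also pointed out that the Seiberg--Witten solution supplies no value for the integrand when $|a|<4\Lambda/\pi$. The analytic results in \cite{FM,ABT,LF} concern convergence of the series at fixed $\ep_1,\ep_2$.

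In this paper we compute the limit for $\ep_1,\ep_2>0$ at all positive couplings.

\subsection{Partition functions}
Let $\fM_{r,n}$ be the moduli space of framed torsion free sheaves on $\bP^2$ of rank $r$ with $c_2=n$, and let $\cV$ be its natural bundle \cite{GL}. We give the equivariant parameters the values
$$
\ep_1,\ep_2>0,\qquad ia_1,\ldots,ia_r\quad(a_\alpha\in\bR),
$$
and write $\ep=\ep_1+\ep_2$ and $\eta=\ep_1\ep_2$. Let $0\le p<r$, and let $m_1,\ldots,m_p\in\bC$ satisfy $\Im m_f\le0$. Define
$$
Z^\inst(\ep_1,\ep_2,\va,\vm;\Lambda)=\sum_{n\ge0}\Lambda^{2(r-p)n}\int_{\fM_{r,n}}\widehat A_\beta(T_\fM)\,B_{\vm}(\cV),
$$
where $\widehat A_\beta$ and $B_{\vm}$ are the multiplicative classes associated to
$$
\frac{\beta x/2}{\sinh(\beta x/2)}\qquad\text{and}\qquad\prod_{f=1}^p\Bigl(x-\frac\ep2-im_f\Bigr)\Bigl(-x+\frac\ep2+i\bar m_f\Bigr).
$$
We consider three theories:
\begin{enumerate}
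\item \emph{4d pure gauge theory}: $\beta=0$, $p=0$, $\Lambda>0$.
\item \emph{4d gauge theory with $N_f=2p$ fundamental hypermultiplets} of masses $m_f,\bar m_f$: $\beta=0$, $\Lambda>0$.
\item \emph{5d pure gauge theory on a circle}: $\beta>0$, $p=0$, $0<\beta\Lambda<1$.
\end{enumerate}
In case (3) the series diverges when $\beta\Lambda>1$, as one sees from Lemma \ref{lower} with $\nu$ constant.

\subsection{Seiberg--Witten prepotential}
If $\beta>0$, let $S(z)=\frac2\beta\sin\frac{\beta z}2$, $L=2\pi/\beta$ and $\bT=\bR/L\bZ$. If $\beta=0$, let $S(z)=z$ and $\bT=\bR$. Put
$$
A(z)=\prod_{\alpha=1}^rS(z-a_\alpha),\qquad M(z)=\Lambda^{r-p}\prod_{f=1}^p(z-m_f),\qquad M^*(z)=\overline{M(\bar z)}.
$$
The Seiberg--Witten curves and differential are
$$
\cC_P:\quad y+\frac{M(z)M^*(z)}y=P(z),\qquad\qquad\lambda=\frac1{2\pi i}\,z\frac{dy}y.
$$
For $\beta=0$, $P$ is a polynomial with $\deg(P-A)\le r-2$. For $\beta>0$, it is a linear combination of $e^{i\beta(j-r/2)z}$, $0\le j\le r$, with the same two extreme coefficients as $A$.

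We call $\cC_P$ \emph{maximal} if $P$ is real on $\bR$ and all zeros of $\Delta=P^2-4MM^*$ are real. Multiple zeros are allowed. The \emph{bands} are the components of the closure of $\{\Delta<0\}\subset\bT$. Since $\Delta$ has $2r$ zeros, a maximal curve is smooth exactly when it has $r$ bands. The \emph{electric period} of a band is the integral of $\lambda$ around it, on the sheet where $y\sim A$ at infinity.

Suppose that $\cC_P$ is smooth and maximal, with electric periods $a_1<\cdots<a_r$. The \emph{magnetic period} $a^D_\alpha$ is the integral of $2\pi i\lambda$ along the cycle lying over the $\alpha$-th gap. Integration by parts gives, up to orientation and residues of $\lambda$,
\begin{equation}\label{aD}
a^D_\alpha=2\int_{a_\alpha}^{a_{\alpha+1}}\arccosh\max\Bigl(1,\Bigl|\frac{P(x)}{2M(x)}\Bigr|\Bigr)dx.
\end{equation}
The Seiberg--Witten prepotential $\cF=\cF^\pert+\cF^\inst$ is characterized by
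\begin{equation}\label{SW}
\frac{\pa\cF}{\pa a_\alpha}-\frac{\pa\cF}{\pa a_{\alpha+1}}=a^D_\alpha,\qquad
\Lambda\frac{\pa\cF^\inst}{\pa\Lambda}=\frac{r-p}{2\pi i}\oint_{\text{bands}}z^2\,d\log\frac yA,
\end{equation}
and by $\cF^\inst\to0$ as $\Lambda\to0$. The second equation is Matone's relation \cite{Ma}. The perturbative part is
$$
\cF^\pert=-\sum_{\alpha,\alpha'}\kappa(a_\alpha-a_{\alpha'})+2\sum_{\alpha,f}\kappa(a_\alpha-m_f),
$$
where $\kappa$ is the even $C^1$ function with $\kappa(0)=0$ and $\kappa''=\log|S/\Lambda|$. For $\beta=0$ it is $\kappa(z)=\Re\bigl(\frac12z^2\log\frac z\Lambda-\frac34z^2\bigr)$, and we use this formula for $\Im z>0$ as well. The sign of $\cF^\inst$ is that of \cite{NY1}, opposite to that of \cite{GL}.

\subsection{Nekrasov conjecture at all couplings}

\begin{main}
In each of the theories (1), (2), (3), the following hold for all $\va\in\bR^r$, all $\vm$ and all $\Lambda$.
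\begin{enumerate}
\item[(a)] The series $Z^\inst$ converges, and
$$
\cF^\inst(\va,\vm;\Lambda)=\lim_{\ep_1,\ep_2\to0^+}\ep_1\ep_2\log Z^\inst(\ep_1,\ep_2,\va,\vm;\Lambda)
$$
exists, locally uniformly in $(\va,\vm,\Lambda)$ and with no condition on $\ep_1/\ep_2$.
\item[(b)] There is a maximal curve $\cC(\va,\Lambda)$, depending continuously on the parameters, such that the electric period of each band is the sum of the $a_\alpha$ lying in it. The function $\cF=\cF^\pert+\cF^\inst$ is $C^1$ in $(\va,\Lambda)$. For $a_1\le\cdots\le a_r$ it satisfies \eqref{SW}, with $a^D_\alpha$ given by \eqref{aD}.
\item[(c)] Suppose that the $a_\alpha$ are distinct in $\bT$ and $M(a_\alpha)\neq0$. There is $\Lambda_c>0$ such that for $\Lambda<\Lambda_c$ the curve is smooth and $\cF$ is the Seiberg--Witten prepotential, while for $\Lambda>\Lambda_c$ the curve is singular and a magnetic period vanishes. In four dimensions $\Lambda_c$ is finite, $\cF$ is not real analytic at $(\va,\Lambda_c)$, and all magnetic periods vanish for large $\Lambda$.
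\end{enumerate}
\end{main}

In five dimensions we also count the magnetic period $a^D_r$, defined with $a_{r+1}=a_1+L$. We prove three further results.

\begin{itemize}
\item \emph{Phases of pure gauge theory: Theorem \ref{pure}.} The curve $\cC(\va,\Lambda)$ is singled out by linear inequalities between $\va$ and its periods, and $\cF$ is given by a closed formula in every phase. It equals the constant $r^2\Lambda^2$ on a permutohedron around $\va=0$. For $\va=(-a,a)$ this says
$$
\lim_{\ep_1,\ep_2\to0^+}\ep_1\ep_2\log Z^\inst=4\Lambda^2+4a^2\log\frac{2|a|}\Lambda-6a^2\qquad\text{for }|a|\le\frac{4\Lambda}\pi.
$$
\item \emph{Orthogonal and symplectic groups: Theorem \ref{BCD}.} The limit exists at all couplings, and it is governed by the Seiberg--Witten curves that were obtained in \cite{NS,Sh} by a saddle point argument.
\item \emph{The four-sphere: Theorem \ref{sphere}.} Russo's conjecture holds for theories (1) and (2) with real masses. For pure $SU(r)$, $R^{-2}\log Z_{S^4}\to2r^2\Lambda^2$. For $SU(2)$ with two flavors, the limit has a third order phase transition at the Argyres--Douglas point (Corollary \ref{AD}).
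\end{itemize}

The proof starts from the contour integral of \cite{MNS,Ne}. For our parameters it is the partition function of a one-dimensional gas with positive weights. Felder and M\"uller-Lennert \cite{FM} used this gas to bound the radius of convergence in five dimensions. Its mean field functional is known from \cite{NO,NS}, and the passage from the Euler--Lagrange equation to the curve follows \cite{NO}.

Two things are added here. First, we justify the mean field approximation. The entropy of the gas is of the same order as its energy, and it must cancel exactly against the short range repulsion. We obtain the cancellation by comparison with the eigenvalues of a Haar unitary matrix. Second, the density of the gas is nonnegative, so the mean field problem is an obstacle problem. The components of its support merge as $\Lambda$ grows, and this is how monopoles become massless.

The method needs positive weights. We make no claim about complex $\Lambda$, adjoint matter, unpaired real masses, $N_f=2r$, or exceptional groups.

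\subsection{Outline of the paper}
Section \ref{sec:Z} rewrites the partition functions as those of a gas. Section \ref{sec:obstacle} solves the obstacle problem. Section \ref{sec:inst} proves part (a) of the Main Theorem, and Section \ref{sec:prep} proves parts (b) and (c). Section \ref{sec:BCD} treats orthogonal and symplectic groups, and Section \ref{sec:sphere} the four-sphere. Appendix \ref{sec:Haar} collects the facts on Haar unitary matrices that we use.

\section{Gauge Theory Partition Functions}\label{sec:Z}

\subsection{Notation}
Let $\hat f(k)=\int_\bT f(x)e^{-ikx}dx$. When $\beta>0$, $k$ runs over $\beta\bZ$ and $\int dk$ means $\beta\sum_k$. For real functions on $\bT$ put
\begin{equation}\label{norm}
\|\rho\|^2=\int|k|\,|\hat\rho(k)|^2dk=\iint\frac{(\rho(x)-\rho(x'))^2}{S(x-x')^2}\,dx\,dx',
\end{equation}
and let $\langle\ ,\ \rangle$ be the associated bilinear form. The $L^q$ norm is written $\|\cdot\|_q$.

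\subsection{The instanton gas}
Define
$$
v(x)=-\log\frac{|S(x)|^2|S(x+i\ep)|^2}{|S(x+i\ep_1)|^2|S(x+i\ep_2)|^2},\qquad c=\frac{|S(i\ep)|}{2\pi|S(i\ep_1)S(i\ep_2)|}.
$$
The function $v$ is integrable and bounded below. We have $\hat v(0)=0$ and
\begin{equation}\label{vhat}
\hat v(k)=\frac{2\pi w(k)}{|k|},\qquad w(k)=(1-e^{-\ep_1|k|})(1-e^{-\ep_2|k|}).
\end{equation}
Note that $0\le w<1$ and
\begin{equation}\label{w}
\eta k^2e^{-\ep|k|}\le w(k)\le\eta k^2.
\end{equation}
We write $v(\mu,\mu')=\iint v(x-x')\,d\mu(x)\,d\mu'(x')$. For a density $\nu$, \eqref{vhat} and \eqref{w} give $0\le v(\nu,\nu)\le\eta\|\nu\|^2$.

\begin{df}
For a function $Q\ge0$ on $\bT$, let
$$
Z_n[Q]=\frac{c^n}{n!}\int_{\bT^n}\prod_{i<j}e^{-v(x_i-x_j)}\prod_jQ(x_j)\,dx_j,\qquad Z[Q]=\sum_{n\ge0}Z_n[Q].
$$
\end{df}

\begin{pro}[integral representation]\label{gas}
The $n$-th term of $Z^\inst$ is $Z_n[Q]$, where
\begin{equation}\label{Q}
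Q(x)=\frac{|M(x)|^2}{|A(x+i\ep/2)|^2}.
\end{equation}
\end{pro}

\begin{proof}
Let $\beta>0$, $q_j=e^{-\beta\ep_j}$, $u_\alpha=e^{i\beta a_\alpha}$, and let $b$ be a polynomial. For generic parameters, \cite[Theorem 1]{FM} states that
\begin{multline*}
\sum_{\text{fixed points}}\frac{\prod_{\xi'}b(e^{\beta\xi'})}{\prod_\xi(1-e^{-\beta\xi})}
=\frac1{n!}\Bigl(\frac{1-q_1q_2}{(1-q_1)(1-q_2)}\Bigr)^n\\
\times\oint\prod_{i\neq j}\frac{(z_i-z_j)(z_i-q_1q_2z_j)}{(z_i-q_1z_j)(z_i-q_2z_j)}
\prod_j\frac{b(z_j)}{\prod_\alpha(1-u_\alpha/z_j)(1-q_1q_2z_j/u_\alpha)}\frac{dz_j}{2\pi iz_j}.
\end{multline*}
Here $\xi$ and $\xi'$ run over the weights of $T_\fM$ and $\cV$ at a fixed point of $\fM_{r,n}$, and all $z_j$ lie on a circle of radius slightly larger than $1$. The common radius can be increased to $(q_1q_2)^{-1/2}$ without meeting a pole. Put $z_j=e^{\beta(ix_j+\ep/2)}$. Since $\sum\xi=rn\ep$, the choice $b=1$ gives case (3).

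For cases (1) and (2), take
$$
b(z)=\beta^{-2p}\prod_f(z-e^{\beta(\ep/2+im_f)})(e^{\beta(\ep/2+i\bar m_f)}-z),
$$
multiply by $\beta^{2rn}$, and let $\beta\to0$. On $[-L/2,L/2]^n$ the pair factors are uniformly bounded and the remaining factors are $O((1+|x_j|)^{2p-2r})$, so dominated convergence applies. In all cases the integral is regular at nongeneric parameters, so the identity extends to them.
\end{proof}

\section{The Obstacle Problem and the Seiberg--Witten Curve}\label{sec:obstacle}

\subsection{The maximizer}
Let $V=2\log|M/A|$ on $\bT$. For integrable $\rho\ge0$ with $\|\rho\|<\infty$ define
$$
J(\rho)=\int_\bT V\rho\,dx-\frac12\|\rho\|^2\ \in[-\infty,\infty).
$$
To $\rho$ we attach the distribution $g$ with $\hat g=2\pi|k|\hat\rho$, so that $\int g\phi=\langle\rho,\phi\rangle$.

\begin{lm}\label{max}
The functional $J$ has a unique maximizer $\rho$. It lies in $H^1_{\mathrm{loc}}$, and
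\begin{equation}\label{EL}
g\ge V\ \text{ on }\bT,\qquad g=V\ \text{ on }E=\{\rho>0\}.
\end{equation}
Moreover $g\le V^+$ and $J(\rho)=\frac12\|\rho\|^2$. Conversely, a compactly supported $\rho\ge0$ in $H^1$ which satisfies \eqref{EL} is the maximizer.
\end{lm}

\begin{proof}
Let $\beta=0$. Splitting the Fourier integral at $|k|=\|\rho\|/\|\rho\|_1$ gives $\|\rho\|_2^2\le C\|\rho\|_1\|\rho\|$. Since $p<r$, we have $(V+1)^+\in L^2$, and hence
$$
J(\rho)\le C\|\rho\|_1^{1/2}\|\rho\|^{1/2}-\|\rho\|_1-\tfrac12\|\rho\|^2.
$$
If $\beta>0$, the mean of $V$ is $\bar V=2r\log\beta\Lambda<0$, and $J(\rho)\le\bar V\|\rho\|_1+C\|\rho\|-\frac12\|\rho\|^2$. In both cases $\|\rho\|_1$, $\|\rho\|_2$ and $\|\rho\|$ are bounded on $\{J\ge0\}$, locally uniformly in the parameters.

The term $\int V^+\rho$ is weakly continuous in $L^2$, while $\int V^-\rho$, $\|\rho\|_1$ and $\|\rho\|$ are weakly lower semicontinuous. So a maximizer exists. Two maximizers differ by a constant, by concavity. The constant is zero because $\rho$ is integrable (if $\beta=0$) or because $\bar V\neq0$ (if $\beta>0$).

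Let $\phi\ge0$ be a test function and let $t\to0^+$. Comparing $\rho$ with $\rho+t\phi$ gives $g\ge V$. The function $\rho_t=(\rho-t\phi)^+$ satisfies $0\le\rho-\rho_t\le t\phi$, and $\|\rho_t\|\le\|\rho-t\phi\|$ by \eqref{norm}. Therefore
$$
0\ge J(\rho_t)-J(\rho)\ge-t\int V^+\phi+t\langle\rho,\phi\rangle-O(t^2).
$$
This is the Lewy--Stampacchia type inequality $g\le V^+$. Thus $|g|\le|V|$ and $g\in L^2_{\mathrm{loc}}$, so $\rho\in H^1_{\mathrm{loc}}$ by elliptic regularity. In particular $E$ is open, and variations of either sign supported in $E$ give $g=V$ there. Rescaling $\rho$ gives $\int V\rho=\|\rho\|^2$.

Finally, if $\rho$ satisfies \eqref{EL}, then every competitor $\tilde\rho$ has
$$
J(\tilde\rho)\le\langle\rho,\tilde\rho\rangle-\tfrac12\|\tilde\rho\|^2\le\tfrac12\|\rho\|^2=J(\rho).\qedhere
$$
\end{proof}

From now on $\rho$ is the maximizer. Off the support of $\rho$ define
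$$
G(z)=-\int_\bT\frac{\rho(x)\,dx}{S(z-x)^2},\qquad Y(z)=A(z)e^{G(z)},
$$
and let $\sigma=\rho''+\sum_\alpha\delta_{a_\alpha}$. For $\Im z>0$ we have $G(z)=\int_{k>0}k\hat\rho(k)e^{ikz}dk$. Hence $G$ is the Poisson integral of $\frac12g-i\pi\rho'$.

\begin{lm}\label{support}
\begin{enumerate}
\item[(a)] $|Y|>|M|$ in the upper half plane.
\item[(b)] $\sigma$ is a positive measure.
\item[(c)] Every component of $E$ is a bounded interval containing some $a_\alpha$, and $\bar E\neq\bT$. The set $E$ is bounded locally uniformly in the parameters.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Write $z=x+it$. The harmonic function $U=\log|Y/M|$ is the Poisson integral of $\frac12(g-V)$ plus $r\beta t/2$. So $U\ge0$. Since $U(it)\to\infty$ as $t\to\infty$, it is positive.

(b) The boundary values of $U$ vanish on the open set $E$. So $U$ extends harmonically across $E$, and $\pa_tU\ge0$ there. Also $\pa_t\log|M|\ge0$, because $\Im m_f\le0$. As $t\to0$, $\pa_t\log|Y|$ tends to $\pi\sigma$ in the sense of distributions. Thus $\sigma\ge0$ on $E$.

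Locally $\sigma=(\rho+\psi)''$, where $\psi$ is convex with $\psi''=\sum\delta_{a_\alpha}$. The continuous function $\rho+\psi$ is locally convex on $E$, and at every other point it touches its convex minorant $\psi$. So it satisfies the midpoint inequality at every point for small increments, and it is convex.

(c) Let $\beta=0$, and fix a smooth probability density $\phi$ on $[0,1]$. The integral of $g$ against any translate of $\phi$ is at most $C\|\rho\|_1$ in absolute value. By \eqref{EL}, $E$ contains no unit interval on which $V<-C\|\rho\|_1$. Since $V\to-\infty$ at infinity, every component is bounded, and those containing some $a_\alpha$ are bounded locally uniformly. If $\beta>0$, then $\int(g-V)>0$, so the complement of $E$ has positive measure.

On a component containing no $a_\alpha$, the function $\rho$ would be convex, positive, and zero at both ends. This is impossible. So there are at most $r$ components, and (c) follows.
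\end{proof}

\begin{lm}\label{dependence}
The maximizer is bounded in $H^1$ locally uniformly in $(\va,\vm,\Lambda)$. It depends continuously on these parameters in the supremum norm, and $\max J$ is continuous. The maximizer is nondecreasing in $\Lambda$. Both $\|\rho\|_1$ and $\max J$ tend to $0$ as $\Lambda\to0$.
\end{lm}

\begin{proof}
We have $|g|\le|V|$, and on the line $g=2G=O(x^{-2})$ away from $E$. This bounds $\|\rho'\|_2=\|g\|_2/2\pi$. The function $V$ varies continuously in $L^2_{\mathrm{loc}}$ and the supports are bounded, so $\max J$ is continuous. The maximizers for a convergent sequence of parameters are precompact in the supremum norm, and every limit point is a maximizer. Uniqueness gives continuity.

Let $\rho_1,J_1,V_1$ correspond to $\Lambda_1>\Lambda$. By \eqref{norm},
$$
\|\max(\rho,\rho_1)\|^2+\|\min(\rho,\rho_1)\|^2\le\|\rho\|^2+\|\rho_1\|^2.
$$
Since $V_1>V$, we get $J_1(\max(\rho,\rho_1))+J(\min(\rho,\rho_1))\ge J_1(\rho_1)+J(\rho)$. So $\rho\le\rho_1$ by uniqueness. Finally
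$$
0\le2J(\rho)\le\int V_1^+\rho-2(r-p)\|\rho\|_1\log\frac{\Lambda_1}\Lambda.
$$
This gives $\|\rho\|_1\to0$, and then $J(\rho)\to0$ by dominated convergence.
\end{proof}

\subsection{The curve}

\begin{pro}\label{curve}
The function $P=Y+MM^*/Y$ defines a maximal curve $\cC(\va,\Lambda)=\cC_P$, which depends continuously on the parameters. Its bands are the components of $\bar E$. The $\sigma$-mass of a band is the number of $a_\alpha$ in it, and its electric period is their sum. Moreover
\begin{equation}\label{Phi}
g-V=2\arccosh\max\Bigl(1,\Bigl|\frac P{2M}\Bigr|\Bigr),\qquad\frac1{2\pi i}\oint_{\mathrm{bands}}z^2\,d\log\frac YA=2\int\rho.
\end{equation}
\end{pro}

\begin{proof}
Since $(\log S)''=-S^{-2}$, we have $\log|Y(z)|=\int\log|S(z-x)|\,d\sigma(x)$. As $\sigma\ge0$, the function $Y$ is bounded on bounded subsets of the upper half plane. So is $P$, by Lemma \ref{support}(a).

Off $\bar E$ the function $Y$ is real on the real axis. Almost everywhere on $E$ we have $|Y|=|M|$, so $P=2\Re Y$ there. Thus $P$ has real boundary values, and it extends to an entire function by reflection. If $\beta=0$, then $G=O(z^{-2})$ and $2p-r\le r-2$, so $P-A=O(z^{r-2})$. If $\beta>0$, then $P(z+L)=(-1)^rP(z)$ and $P/A\to1$ as $\Im z\to\pm\infty$. In both cases $P$ has the required form. It is continuous in the parameters by Lemma \ref{dependence}.

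The function $\Delta=(Y-MM^*/Y)^2$ has no zero in the upper half plane, since $|M^*|\le|M|<|Y|$ there. So the curve is maximal. On $E$ we have $\Delta\le0$. Off $\bar E$ we have $\Delta\ge0$ and $|P/M|=|Y/M|+|M/Y|$ with $|Y/M|\ge1$. This identifies the bands and proves the first formula in \eqref{Phi}.

The function $\rho$ vanishes on both sides of a band, so $\rho''$ has total mass zero on it. Off $\bar E$ both $G$ and a primitive of $G$ are single valued. Hence $z\,dY/Y$ and $z\,dA/A$ have the same integral around a band. Finally $\oint z^2dG=-\oint2zG\,dz=4\pi i\int\rho$.
\end{proof}

\section{The Instanton Part}\label{sec:inst}

In this section we prove that $\eta\log Z^\inst\to\max J$.

\subsection{The lower bound}

\begin{lm}\label{lower}
Let $\nu$ be a continuous, compactly supported probability density on $\bT$, and let $\nu\log Q$ be integrable. Then
$$
\log Z_n[Q]\ge n\int\nu\log Q-\frac12\eta n^2\|\nu\|^2-o(n),
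$$
where $o(n)$ is independent of $Q$, $\ep_1$ and $\ep_2$.
\end{lm}

\begin{proof}
Let $x(\theta)$, $0<\theta<2\pi$, be the increasing map which carries $d\theta/2\pi$ to $\nu\,dx$, extended periodically. Then $x'(\theta)=1/(2\pi\nu(x(\theta)))$ almost everywhere. Put
$$
K(\theta,\theta')=\log\frac{|S(x(\theta)-x(\theta'))|}{|e^{i\theta}-e^{i\theta'}|},\qquad
h(x)=\log\Bigl|\frac{S(x+i\ep)}{S(x+i\ep_1)S(x+i\ep_2)}\Bigr|,
$$
and $K(\theta,\theta)=\log x'(\theta)$. Note that $e^{h(0)}=2\pi c$. Restrict the integral $Z_n[Q]$ to $\{\nu>0\}^n$ and substitute $x_j=x(\theta_j)$. Jensen's inequality gives
\begin{equation}\label{Jensen}
\log Z_n[Q]\ge\bE\Bigl[\sum_{i,j}K(\theta_i,\theta_j)+\sum_{i,j}h(x_i-x_j)+\sum_j\log Q(x_j)\Bigr],
\end{equation}
where $e^{i\theta_1},\ldots,e^{i\theta_n}$ are the eigenvalues of a Haar unitary matrix. The double sums include $i=j$. The last sum has mean $n\int\nu\log Q$.

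We have
$$
h(x)=h(0)-\int_{k>0}(1-w(k))(1-\cos kx)\frac{dk}k
$$
and $\bE|\sum_je^{ikx_j}|^2\ge n^2|\hat\nu(k)|^2$. So the second sum has mean at least $n^2\iint h(x-x')\nu(x)\nu(x')$.

Let $\bar K(t)=\int K(\theta,\theta+t)\,d\theta/2\pi$. The kernel $K$ is bounded below because $\nu$ is bounded. The functions $e^{K(\cdot,\cdot+t)}$ are bounded in $L^1$ because $x(\theta)$ has bounded variation. So the functions $K(\cdot,\cdot+t)$ are uniformly integrable, and $\bar K$ is bounded and continuous at $0$. By Fact \ref{Fejer} and Fej\'er's theorem, the first sum has mean
$$
n\bar K(0)+\int\bar K(t)\bigl(n^2-nF_n(t)\bigr)\frac{dt}{2\pi}=n^2\int\bar K(t)\frac{dt}{2\pi}+o(n).
$$
Since $\log|e^{i\theta}-e^{i\theta'}|$ has mean zero and $\log|S|+h=-v/2$, the two terms of order $n^2$ add up to $-\frac12n^2v(\nu,\nu)\ge-\frac12\eta n^2\|\nu\|^2$.
\end{proof}

\subsection{The upper bound on a circle}
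Put
$$
I(f)=\frac1{8\pi^2}\int_{k\neq0}\frac{|k|\,|\hat f(k)|^2}{w(k)}\,dk.
$$

\begin{lm}\label{circle}
Let $\beta>0$, and let $f$ be a smooth real function on $\bT$ with mean $f_0$. Then for all $n$
$$
\log Z_n[e^f]\le nf_0+I(f)+\frac{L\ep}\eta.
$$
\end{lm}

\begin{proof}
Write $\theta=\beta x$, $f=\sum_lf_le^{il\theta}$ and $w_l=w(\beta l)$. Expanding the function $h$ above in a Fourier series gives
$$
Z_n[e^f]=\bE\exp\Bigl(\sum_jf(\theta_j)+\sum_{l\ge1}\frac{1-w_l}l\Bigl|\sum_je^{il\theta_j}\Bigr|^2\Bigr),
$$
where $\bE$ is again the Haar average. We linearize the quadratic term with a Gaussian field, as is often done in the limit $\ep_2\to0$ (compare \cite{FP}). Let $\xi_l$ be independent centered complex Gaussians with $\bE|\xi_l|^2=(1-w_l)/l$. The function $X=2\Re\sum_{l\ge1}\xi_le^{il\theta}$ is almost surely smooth. By Fact \ref{Szego},
\begin{align*}
Z_n[e^f]&=\bE_\xi\,\bE\exp\sum_j(f+X)(\theta_j)\\
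&\le e^{nf_0}\prod_{l\ge1}\bE_\xi\,e^{l|f_l+\xi_l|^2}=e^{nf_0}\prod_{l\ge1}\frac{e^{l|f_l|^2/w_l}}{w_l}.
\end{align*}
Now $\sum_{l\ge1}l|f_l|^2/w_l=I(f)$. Comparison with an integral gives
$$
-\sum_{l\ge1}\log w_l\le\frac{\pi^2}{6\beta}\Bigl(\frac1{\ep_1}+\frac1{\ep_2}\Bigr)\le\frac{L\ep}\eta.\qedhere
$$
\end{proof}

We will apply this to
\begin{equation}\label{f}
f(x)=2\Re G(x+i\ep/2),\qquad\hat f=2\pi|k|e^{-\ep|k|/2}\hat\rho.
\end{equation}
This function has integral zero, and by \eqref{w}
\begin{equation}\label{If}
\frac{|k|\,|\hat f|^2}w\le\frac{4\pi^2}\eta|k|\,|\hat\rho|^2,\qquad I(f)\le\frac{\|\rho\|^2}{2\eta}.
\end{equation}

\subsection{The upper bound on the line}
The error term in Lemma \ref{circle} grows with $L$, so we cannot simply let $L\to\infty$. We place many copies of the gas on a long circle, so that they share the error.

\begin{lm}\label{line}
Let $\beta=0$, let $f$ be given by \eqref{f}, and let $Q\ge0$ be continuous. Suppose that $Q\le e^{f-3\delta}$ with $\delta>0$, that $f\ge-B$, and that $|f|,Q\le B/x^2$ for $|x|\ge B$. There are $R_0$ and $C$, depending only on $B$, $\delta$ and a bound for $\|\rho\|_1$, such that for all $R\ge R_0$ and all $n$
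$$
\log Z_n[Q]\le-2\delta n+\frac1\eta\Bigl(\frac12\|\rho\|^2+\frac C{R^2}+R\ep\Bigr)+\frac{C\eta n^2}{R^2}.
$$
\end{lm}

\begin{proof}
Work on the circle of length $L=NR$. Let $f^L$ and $Q^L$ be the periodizations of $f$ and $Q$, and write $Z^L_n$ for the partition functions on this circle. By Fatou's lemma,
\begin{equation}\label{Fatou}
Z_n[Q]\le\liminf_{N\to\infty}Z^L_n[Q^L].
\end{equation}
Fix a smooth probability density $\psi$ on $[-\frac14,\frac14]$. Let $s_j=R(j+\xi_j)$, $1\le j\le N$, where the $\xi_j$ are independent with density $\psi$. Put
$$
\tilde Q(x)=\sum_jQ^L(x-s_j),\qquad\tilde f(x)=\sum_jf^L(x-s_j).
$$

We first bound $Z^L_{Nn}[\tilde Q]$ from above. The points of $\bigcup_j(s_j+L\bZ)$ are at least $R/2$ apart. If $s$ is the one nearest to $x$, then
$$
\tilde Q(x)\le e^{f(x-s)}\bigl(e^{-3\delta}+C/R^2\bigr),\qquad\tilde f(x)\ge f(x-s)-C/R^2.
$$
So $\tilde Q\le e^{\tilde f-2\delta}$ for $R\ge R_0$, and Lemma \ref{circle} gives
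\begin{equation}\label{above}
\frac1N\log Z^L_{Nn}[\tilde Q]\le-2\delta n+\frac{I(\tilde f)}N+\frac{R\ep}\eta.
\end{equation}
By independence, for $k\in\frac{2\pi}L\bZ$,
$$
\bE\Bigl|\sum_je^{-iks_j}\Bigr|^2\le N+N^2|\hat\psi(Rk)|^2\,\mathbf 1_{Rk\in2\pi\bZ}.
$$
The first term contributes to $\bE I(\tilde f)/N$ a Riemann sum for $I(f)$. By \eqref{If}, the second contributes at most $C/(\eta R^2)$. Hence
\begin{equation}\label{EI}
\limsup_{N\to\infty}\frac{\bE I(\tilde f)}N\le\frac1\eta\Bigl(\frac12\|\rho\|^2+\frac C{R^2}\Bigr).
\end{equation}

Next we bound $Z^L_{Nn}[\tilde Q]$ from below. Expand $\prod_i\tilde Q(x_i)$ and keep the terms in which each summand of $\tilde Q$ occurs $n$ times. This gives
$$
Z^L_{Nn}[\tilde Q]\ge Z^L_n[Q^L]^N\ \bE_\mu\exp\Bigl(-\sum_{j<j'}v(\mu_j,\mu_{j'})\Bigr).
$$
Here $\mu_j$ is the translate by $s_j$ of the counting measure of an independent $n$-particle gas with weight $Q^L$. Let $\nu_j$ be the mean of $\mu_j$ over both the gas and $\xi_j$, and let $\nu=\sum_j\nu_j$. By Jensen's inequality and $v(\nu_j,\nu_j)\ge0$,
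$$
\bE\log Z^L_{Nn}[\tilde Q]\ge N\log Z^L_n[Q^L]-\tfrac12v(\nu,\nu).
$$
The density $\nu$ is $R$-periodic and $|\hat\nu(k)|\le Nn|\hat\psi(Rk)|$. So $v(\nu,\nu)\le\eta\|\nu\|^2\le CN\eta n^2/R^2$. Combine this with \eqref{Fatou}, \eqref{above} and \eqref{EI}.
\end{proof}

\subsection{Nekrasov conjecture at all couplings: instanton part}

\begin{thm}\label{limit}
The series $Z^\inst$ converges, and $\eta\log Z^\inst\to\max J$ as $\ep_1,\ep_2\to0^+$, locally uniformly in $(\va,\vm,\Lambda)$.
\end{thm}

\begin{proof}
For the lower bound we may assume $t=\|\rho\|_1>0$, since $Z^\inst\ge1$. Apply Lemma \ref{lower} with $\nu=\rho/t$ and $n=\lfloor t/\eta\rfloor$. For fixed $\nu$, the integral $\int\nu\log Q$ is jointly continuous in the parameters and in $\ep\ge0$. So $\liminf\eta\log Z^\inst\ge J(\rho)$, even if the parameters vary and converge to the given ones.

For the upper bound fix a small $\delta>0$. Let $\rho_\delta$, $M_\delta$ and the function $f$ of \eqref{f} correspond to the parameters $(\va,\vm-i\delta,e^{2\delta}\Lambda)$. By Lemma \ref{support}(a),
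$$
e^{3\delta}Q(x)\le\Bigl|\frac{M_\delta}A(x+i\ep/2)\Bigr|^2\le e^{f(x)}.
$$
If $\beta>0$, Lemma \ref{circle} and \eqref{If} give
$$
\log Z_n[Q]\le-3\delta n+\frac1\eta\Bigl(\frac12\|\rho_\delta\|^2+L\ep\Bigr).
$$

Let $\beta=0$. Since $M_\delta$ has no real zero and $G=O(z^{-2})$, the hypotheses of Lemma \ref{line} hold, with $B$ locally uniform in the parameters and in $\ep\ge0$. Take $R=R_1+(C\eta n/\delta)^{1/2}$ with $R_1\ge R_0$. Then
$$
\frac{C\eta n^2}{R^2}\le\delta n,\qquad\frac{(R-R_1)\ep}\eta\le\frac{\delta n}2+\frac{C\ep^2}{2\delta^2\eta},
$$
and therefore
$$
\log Z_n[Q]\le-\frac{\delta n}2+\frac1\eta\Bigl(\frac12\|\rho_\delta\|^2+\frac C{R_1^2}+R_1\ep+\frac{C\ep^2}{2\delta^2}\Bigr).
$$

In both cases the sum over $n$ converges. Let $\ep\to0$, then $R_1\to\infty$, then $\delta\to0$. By Lemmas \ref{max} and \ref{dependence}, $\frac12\|\rho_\delta\|^2\to\max J$ locally uniformly.
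\end{proof}

This proves part (a) of the Main Theorem, with $\cF^\inst=\max J$.

\section{The Prepotential}\label{sec:prep}

\subsection{The Seiberg--Witten equations}

\begin{proof}[Proof of part (b) of the Main Theorem]
The curve is given by Proposition \ref{curve}. Let $H(x)=2\int\log|S(x-x')|\rho(x')\,dx'$, so that $H''=g$. For fixed $\rho$, the value $J(\rho)$ depends on $(\va,\Lambda)$ only through
$$
2(r-p)\log\Lambda\int\rho-\sum_\alpha H(a_\alpha).
$$
By Lemma \ref{dependence}, $\rho'$ is weakly continuous in $L^2$ as a function of the parameters. So $H'=2\log|S|*\rho'$ is jointly continuous in $x$ and the parameters.

For two values of the parameters, with maximizers $\rho$ and $\rho_1$, we have
$$
J_1(\rho)-J(\rho)\le\max J_1-\max J\le J_1(\rho_1)-J(\rho_1).
$$
It follows that $\cF^\inst$ is $C^1$, with
\begin{equation}\label{derivatives}
\frac{\pa\cF^\inst}{\pa a_\alpha}=-H'(a_\alpha),\qquad\Lambda\frac{\pa\cF^\inst}{\pa\Lambda}=2(r-p)\int\rho.
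\end{equation}
On the other hand $\pa\cF^\pert/\pa a_\alpha=W(a_\alpha)$, where
$$
W(x)=\frac d{dx}\Bigl(-2\sum_{\alpha'}\kappa(x-a_{\alpha'})+2\sum_f\kappa(x-m_f)\Bigr),\qquad W'=V.
$$
Therefore
$$
\frac{\pa\cF}{\pa a_\alpha}-\frac{\pa\cF}{\pa a_{\alpha+1}}=\int_{a_\alpha}^{a_{\alpha+1}}(g-V)\,dx.
$$
Now \eqref{SW} follows from \eqref{Phi}.
\end{proof}

\subsection{Massless monopoles}

\begin{proof}[Proof of part (c) of the Main Theorem]
Off $\bar E$ we have $V\le g=2G\le0$, while $V\to+\infty$ at each $a_\alpha$. So every $a_\alpha$ lies in a band. Every band contains some $a_\alpha$ by Lemma \ref{support}. By \eqref{aD}, $a^D_\alpha=0$ exactly when $[a_\alpha,a_{\alpha+1}]\subset\bar E$. Hence the curve is smooth exactly when no magnetic period vanishes.

The set $\bar E$ grows with $\Lambda$, so a magnetic period which vanishes at one coupling vanishes at all larger ones. As $\Lambda\to0$ we have $P\to A$ and $M\to0$. For small $\Lambda$, $\Delta$ is therefore negative at the zero of $P$ near each $a_\alpha$, and positive midway between consecutive $a_\alpha$. So there are $r$ bands. This proves the existence of $\Lambda_c>0$.

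For $\Lambda<\Lambda_c$ the $a_\alpha$ are the electric periods of a smooth curve. Since \eqref{SW} holds and $\cF^\inst\to0$ as $\Lambda\to0$, the function $\cF$ is the Seiberg--Witten prepotential.

Let $\beta=0$. Scaling $(\va,\vm,\Lambda)$ by $t>0$ replaces $\rho(x)$ by $t\rho(x/t)$. For $\va=0$ and $\vm=0$ the set $E$ is nonempty, so $\rho(0)>0$ by Lemma \ref{support}(c). By continuity $[a_1,a_r]\subset E$ for large $\Lambda$, and then all magnetic periods vanish. Finally, some $a^D_\alpha$ is positive for $\Lambda<\Lambda_c$ and zero for $\Lambda>\Lambda_c$. By \eqref{SW}, $\cF$ is not real analytic at $(\va,\Lambda_c)$.
\end{proof}

\subsection{4d pure gauge theory}
Let $\beta=p=0$, $r\ge2$, $a_1\le\cdots\le a_r$ and $\sum a_\alpha=0$. Suppose that $P=z^r+u_2z^{r-2}+\cdots+u_r$ defines a maximal curve. Then $P^{-1}[-2\Lambda^r,2\Lambda^r]$ is a union of consecutive intervals $I_1,\ldots,I_r$, which may touch. Each is mapped bijectively onto $[-2\Lambda^r,2\Lambda^r]$. On their union put
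$$
d\sigma_P=\frac1\pi\Bigl|d\arccos\frac P{2\Lambda^r}\Bigr|,\qquad b_\alpha=\int_{I_\alpha}x\,d\sigma_P.
$$
The $b_\alpha$ extend the electric periods to singular curves.

\begin{thm}[phases of pure gauge theory]\label{pure}
$ $
\begin{enumerate}
\item[(a)] $\cC(\va,\Lambda)$ is the unique maximal curve such that, for $1\le\alpha<r$,
$$
b_1+\cdots+b_\alpha\le a_1+\cdots+a_\alpha,
$$
with equality whenever $I_\alpha$ and $I_{\alpha+1}$ are disjoint.
\item[(b)] The value of $\cF$ depends only on this curve:
$$
\cF=\frac12\sum_{\alpha=1}^{r-1}(b_1+\cdots+b_\alpha)\,a^D_\alpha-ru_2.
$$
\item[(c)] If $a_1+\cdots+a_\alpha\ge-\frac{2r\Lambda}\pi\sin\frac{\pi\alpha}r$ for all $\alpha$, then $P(2\Lambda\cos\theta)=2\Lambda^r\cos r\theta$ and $\cF=r^2\Lambda^2$.
\end{enumerate}
\end{thm}

The curve in (c) is the one studied by Douglas and Shenker \cite{DS}, on which $r-1$ monopoles are massless.

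\begin{proof}
(a) Let $\cC_P$ be maximal, and let $Y_P$ be the branch of $y$ with $|y|\ge\Lambda^r$. Then $\log|Y_P(z)|=\int\log|z-x|\,d\sigma_P(x)$, and $\sigma_P$ has mass $r$ and mean zero. The function
$$
\rho_P(x)=\int(x-t)^+d\sigma_P(t)-\sum_\alpha(x-a_\alpha)^+
$$
is Lipschitz with compact support. For it, $g-V=2\log|Y_P/\Lambda^r|$ is nonnegative and vanishes exactly on the bands. By Lemma \ref{max}, $\cC_P=\cC(\va,\Lambda)$ if and only if $\rho_P\ge0$ and $\rho_P=0$ off the bands.

For $0\le\alpha\le r$ put $\ell_\alpha(x)=\alpha x-(b_1+\cdots+b_\alpha)$ and $\ell'_\alpha(x)=\alpha x-(a_1+\cdots+a_\alpha)$. The first term of $\rho_P$ is at least $\ell_\alpha$. It equals $\ell_\alpha$ on the closed gap between $I_\alpha$ and $I_{\alpha+1}$, which is a point if they touch and a half line if $\alpha=0,r$. The second term is $\max_\alpha\ell'_\alpha$. So $\rho_P\ge0$ if and only if $\ell_\alpha\ge\ell'_\alpha$ for all $\alpha$. In that case $\rho_P$ vanishes on a gap of positive length if and only if $\ell_\alpha=\ell'_\alpha$, by comparing slopes.

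(b) By \eqref{derivatives},
$$
\Lambda\frac{\pa\cF}{\pa\Lambda}=2r\int\rho+r\sum_\alpha a_\alpha^2=r\int x^2d\sigma=-2ru_2.
$$
Since $\cF$ is homogeneous of degree $2$ in $(\va,\Lambda)$, Euler's identity and \eqref{SW} give
$$
2\cF=\sum_\alpha(a_1+\cdots+a_\alpha)a^D_\alpha-2ru_2.
$$
A band of mass $j$ contains $j$ of the $a_\alpha$, so \eqref{aD} is an integral over the gap between $I_\alpha$ and $I_{\alpha+1}$. If it is nonzero, then equality holds in (a).

(c) For this polynomial all consecutive intervals touch, $u_2=-r\Lambda^2$, and $b_1+\cdots+b_\alpha=-\frac{2r\Lambda}\pi\sin\frac{\pi\alpha}r$. Apply (a) and (b).
\end{proof}

\section{Orthogonal and Symplectic Groups}\label{sec:BCD}

\subsection{Partition functions}
In this section $\beta=0$. The gauge group $\Gamma$ is $SO(2l+\chi)$ with $\chi\in\{0,1\}$, or $Sp(l)$, in which case we put $\chi=0$. The masses $m_1,\ldots,m_{N_f}$ lie in the closed lower half plane and are permuted by $m\mapsto-\bar m$. Put
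$$
A_0(z)=z^\chi\prod_{\alpha=1}^l(z^2-a_\alpha^2),\qquad M_0(z)=\Lambda^{r-p}\prod_f(z-m_f),
$$
$$
(A,M)=\begin{cases}(A_0,\ z^2M_0)&\text{for }SO,\\(z^2A_0,\ M_0)&\text{for }Sp,\end{cases}
$$
where $r=\deg A$ and $p=\deg M$. We assume $p<r$, which is the condition of asymptotic freedom. Then $(A,M)$ are the data of a unitary theory, and $|M_0(x)|^2=\Lambda^{2(r-p)}\prod_f(x^2-m_f^2)$.

For an even function $Q\ge0$ let
$$
Z^+_n[Q]=\frac{c^n}{n!}\int_{(0,\infty)^n}\prod_{i<j}e^{-v(x_i-x_j)}\prod_{i,j}e^{-v(x_i+x_j)/2}\prod_jQ(x_j)\,dx_j.
$$

\begin{df}
Let $T(x)=|x|\,|x+\frac{i\ep}2|\,|x+\frac{i\ep_1}2|\,|x+\frac{i\ep_2}2|$, and let
$$
Q_\Gamma(x)=T(x)^{\pm1}\frac{|M_0(x)|^2}{|A_0(x+i\ep/2)|^2},
$$
with the upper sign for $SO$ and the lower sign for $Sp$. Define
\begin{align*}
Z^\inst_{SO}&=\sum_nZ^+_n[Q_\Gamma],\\
Z^\inst_{Sp}&=\sum_nZ^+_n[Q_\Gamma]+\frac{2|M_0(0)|}{\eta\,|A_0(i\ep/2)|}\sum_nZ^+_n[e^{-v}Q_\Gamma].
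\end{align*}
\end{df}

These are the ADHM integrals of \cite{NS,Sh}. The instanton counting parameter has been rescaled by a power of $2$ and by the phase which makes all terms nonnegative. The two sums for $Sp$ correspond to instanton numbers $2n$ and $2n+1$.

\subsection{Comparison with the unitary gas}

\begin{lm}\label{double}
There is an absolute constant $C$ such that
$$
Z^+_n[Q]^2\le e^{Cn^{2/3}\log(n+1)}Z_{2n}[Q].
$$
\end{lm}

\begin{proof}
By symmetry and scaling assume $\ep_2\le\ep_1=1$. Let $x,x'\in(0,\infty)^n$ have counting measures $\mu,\mu'$. The integrand of $Z_{2n}$ at $(x,-x')$ is the product of the integrands of $Z^+_n$ at $x$ and at $x'$, multiplied by
$$
\exp\Bigl(\frac12\iint v(s+t)\,d(\mu-\mu')(s)\,d(\mu-\mu')(t)\Bigr).
$$
Write $v=v_0-v_1$, where for $s>0$
$$
v_0(s)=\log\Bigl(1+\frac{\ep_2^2}{s^2}\Bigr)=2\int_0^\infty e^{-ks}(1-\cos\ep_2k)\frac{dk}k,\qquad v_1(s)=\log\frac{s^2+\ep^2}{s^2+1}.
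$$
The kernel $v_0(s+t)$ is positive definite, so it may be dropped in a lower bound.

We have $|v_1^{(j)}(s)|\le C(1+s)^{-2-j}$ for $j\le2$. So $v_1(s+t)$, as a function of $\tau=1/(1+s)\in(0,1]$, is bounded together with its second derivative, uniformly in $t>0$. Let $N=\lceil n^{2/3}\rceil$, and let $\phi_0,\ldots,\phi_N$ be the piecewise linear hat functions of $\tau$ with nodes $j/N$. Sort the configurations into at most $(n^2+1)^{N+1}$ classes according to the integers $\lfloor n\int\phi_j\,d\mu\rfloor$. If $\mu$ and $\mu'$ are in the same class, linear interpolation gives
$$
\Bigl|\int v_1(s+t)\,d(\mu-\mu')(s)\Bigr|\le\frac{Cn}{N^2}+\frac{CN}n\le Cn^{-1/3}.
$$
The double integral of $v_1$ is then $O(n^{2/3})$. Thus $Z_{2n}[Q]$ is at least $e^{-Cn^{2/3}}$ times the sum of the squares of the contributions of the classes to $Z^+_n[Q]$. The Cauchy--Schwarz inequality completes the proof.
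\end{proof}

\subsection{Nekrasov conjecture at all couplings: orthogonal and symplectic groups}

\begin{thm}\label{BCD}
Let $\ep_1,\ep_2\to0^+$ with $\ep_1/\ep_2$ bounded above and below. For every $\va\in\bR^l$ and $\Lambda>0$,
$$
\ep_1\ep_2\log Z^\inst_\Gamma\to\tfrac12\cF^\inst,
$$
where $\cF^\inst$ is the limit in the Main Theorem for the unitary data $(A,M)$. The associated curve is
$$
y+\frac{\Lambda^{2(r-p)}z^4\prod_f(z^2-m_f^2)}y=P(z)\quad\text{for }SO,
$$
$$
y+\frac{\Lambda^{2(r-p)}\prod_f(z^2-m_f^2)}y=P(z)\quad\text{for }Sp.
$$
Here $P(-z)=(-1)^rP(z)$, and $P(0)=\pm2|M(0)|$ for $Sp$.
\end{thm}

This relation with the unitary prepotential was predicted in \cite{DKP,NS}.

\begin{proof}
\emph{The curve.} The maximizer $\rho$ is even by uniqueness, which gives the parity of $P$. For $Sp$ with $M(0)\neq0$, the point $0$ lies in a band, so $|Y(0)|=|M(0)|$. Since $Y$ is real on the imaginary axis, $P(0)=\pm2|M(0)|$. The case $M(0)=0$ follows by continuity.

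\emph{Lower bound.} Points have zero capacity for the norm \eqref{norm}. That is, there are even continuous cutoffs $0\le\zeta_j\le1$, equal to $1$ near $0$, with shrinking supports and $\|\zeta_j\|\to0$. The functions $\tilde\rho=(\rho-\zeta_j\max\rho)^+$ vanish near $0$, and $J(\tilde\rho)\to J(\rho)$. We may assume $t=\int_0^\infty\tilde\rho>0$.

Let $\nu=t^{-1}\tilde\rho\,\mathbf 1_{x>0}$ and $n=\lfloor t/\eta\rfloor$, and repeat the proof of Lemma \ref{lower} for $Z^+_n[Q_\Gamma]$. The only new term in \eqref{Jensen} is $-\frac12\sum_{i,j}v(x_i+x_j)$. Away from $0$, $v(x)/\eta\to-2/x^2$ uniformly. Using Fact \ref{Fejer} we obtain
$$
\liminf\eta\log Z^+_n[Q_\Gamma]\ge t\int V\nu-\frac{t^2}2\|\nu\|^2+t^2\iint\frac{\nu(x)\nu(x')}{(x+x')^2}=\frac12J(\tilde\rho).
$$

\emph{Upper bound for $SO$.} Let $Q'$ be an even weight of the form \eqref{Q}. By Lemma \ref{double} and $Z_{2n}[Q']\le e^{-2\delta n}Z[e^\delta Q']$,
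\begin{equation}\label{half}
\sum_nZ^+_n[Q']\le C_\delta\,Z[e^\delta Q']^{1/2}.
\end{equation}
For small $\ep$ we have $T\le|x+i\delta|^4$. So $Q_\Gamma\le Q'$, where $Q'$ is the weight for $(A,(z+i\delta)^2M_0)$. Apply Theorem \ref{limit}, and let $\delta\to0$ using Lemma \ref{dependence}.

\emph{Upper bound for $Sp$.} The factor before the second sum is bounded by a power of $1/\ep$, so it does not affect the limit. Let $Q$ be $Q_\Gamma$ or $e^{-v}Q_\Gamma$. Replace each $m_f$ by $m_f-i\delta$, which increases $Q$.

First let $n\le\ep^{-3}$. On $(0,\infty)$, the logarithmic derivatives of $e^{-v(x)}$ and of $e^{-v(2x)/2}Q(x)$ are at least $-C/\ep$. So translating all $x_j$ by $\ep^7$ decreases the integrand by a factor of at most $e^{Cn^2\ep^6}\le e^C$. Hence
$$
Z^+_n[Q]\le e^CZ^+_n[Q\,\mathbf 1_{|x|\ge\ep^7}].
$$
Since $T\ge x^4$ and $e^{-v}\le1+\ep^2/x^2$, we have
$$
Q\le\Bigl(1+\frac{\ep^2}{x^2}\Bigr)^3\frac{|M(x)|^2}{|A(x+i\ep/2)|^2}.
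$$
For small $\ep$ and $|x|\ge\ep^7$,
$$
1+\frac{\ep^2}{x^2}\le\Bigl(\frac{x^2+\delta^2}{x^2+\ep^2/4}\Bigr)^7.
$$
Indeed, for $|x|\ge\ep$ this holds with exponent $1$. For $|x|\le\ep$ the left side is at most $2\ep^{-12}$ and the right side is at least $(\delta^2/2\ep^2)^7$. So the truncated weight is bounded by the weight $Q'$ for $(z^{21}A,(z+i\delta)^{21}M)$. As $\delta\to0$ the potential of $Q'$ tends to $V$, and \eqref{half} gives the required bound.

Now let $n>\ep^{-3}$ and put $t=(n\eta)^{1/2}$, which tends to infinity uniformly as $\ep\to0$. By homogeneity, $Z^+_n[Q]$ is $t^{-2(r-p)n}$ times its value at $(\ep_1/t,\ep_2/t,\va/t,\vm/t;\Lambda)$. For these parameters $\eta$ becomes $1/n$, and $n$ lies in the range just treated. The bounds there are locally uniform, so $Z^+_n[Q]\le(C/t^2)^n$. These terms are negligible.
\end{proof}

\section{The Four-Sphere}\label{sec:sphere}

\subsection{The large radius limit}
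Let $\beta=0$, $r\ge2$, $\vm\in\bR^p$ and $\ep_1=\ep_2=1/R$. Let $\mathsf G$ be the Barnes function, and put
$$
H_R(x)=(R\Lambda)^{R^2x^2}\,\mathsf G(1+iRx)\,\mathsf G(1-iRx).
$$
Pestun's partition function \cite{Pe} for $SU(r)$ on the sphere of radius $R$, at zero theta angle, is
$$
Z_{S^4}=\int_{\sum a_\alpha=0}\ \prod_{\alpha<\alpha'}(a_\alpha-a_{\alpha'})^2\,
\frac{\prod_{\alpha\neq\alpha'}H_R(a_\alpha-a_{\alpha'})}{\prod_{\alpha,f}H_R(a_\alpha-m_f)^2}\,|Z^\inst|^2\,d\va.
$$
This formula fixes our choice of the normalizing factor, which does not depend on $\va$.

\begin{thm}[Russo's conjecture]\label{sphere}
We have
$$
\lim_{R\to\infty}R^{-2}\log Z_{S^4}=2\max_{\sum a_\alpha=0}\cF(\va,\vm;\Lambda)=2\cF(0,\vm;\Lambda).
$$
The curve $\cC(0,\Lambda)$ has a single band, so all its magnetic periods vanish. For pure gauge theory the limit is $2r^2\Lambda^2$.
\end{thm}

\begin{proof}
The asymptotic expansion of $\mathsf G$ gives, uniformly on $\bR$,
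$$
\log H_R(x)=-2R^2\kappa(x)+O(\log(2+R|x|)).
$$
By Theorem \ref{limit}, the integrand without the Vandermonde factor is therefore $\exp R^2(2\cF+o(1))$, locally uniformly in $\va$.

To control large $\va$, let $t=1+\max|a_\alpha|+\max|m_f|$. Then $|x-m_f|^2\le2|x-a_\alpha+it|^2$ for all $\alpha$ and $f$, so
$$
Q(x)\le\prod_\alpha Q'(x-a_\alpha)^{1/r},\qquad Q'(x)=\frac{2^p\Lambda^{2(r-p)}|x+it|^{2p}}{|x+i\ep/2|^{2r}}.
$$
H\"older's inequality and translation invariance give $Z[Q]\le Z[Q']$. Divide $x,\ep_1,\ep_2$ by $t$. Since $t\ge1$, the weight $Q'$ is then bounded by the weight of a fixed theory, with $\va=0$ and all masses equal to $-i$. Theorem \ref{limit} for that theory gives $\log Z^\inst\le Ct^2R^2$, for large $R$ and all $\va$. On the other hand
$$
\cF^\pert=-(r-p)|\va|^2\log|\va|+O(|\va|^2)\qquad\text{as }|\va|\to\infty.
$$
So large $\va$ are negligible, and Laplace's method gives the first equality.

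For ordered $\va$ with sum zero, \eqref{SW} gives
$$
\frac d{ds}\cF(s\va)=\sum_\alpha(a_1+\cdots+a_\alpha)\,a^D_\alpha(s\va)\le0\qquad(s>0).
$$
Since $\cF$ is symmetric, its maximum is attained at $\va=0$. There $E$ is nonempty because $V$ is unbounded above, and it is connected by Lemma \ref{support}(c). The last claim is Theorem \ref{pure}(c).
\end{proof}

By Theorem \ref{pure}(c), the maximum in pure gauge theory is attained on a whole polytope. The saddle point proposed in \cite{Ru1} is one of its vertices.

\subsection{$SU(2)$ with two flavors}
Russo \cite{Ru1} predicted a phase transition in this theory at the Argyres--Douglas point, and studied the two phases by saddle point methods in \cite{Ru2}.

\begin{cor}\label{AD}
Let $r=2$, $p=1$ and $m>0$. Then
$$
\lim_{R\to\infty}R^{-2}\log Z_{S^4}=\begin{cases}
8m\Lambda-6m^2+4m^2\log(m/\Lambda)&\text{if }\Lambda\le m,\\
2\Lambda^2&\text{if }\Lambda\ge m.\end{cases}
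$$
This function of $\Lambda$ is $C^2$ but not $C^3$ at $\Lambda=m$, where the curve has a cusp.
\end{cor}

\begin{proof}
At $\va=0$ we have $P=z^2-u$ and
$$
\Delta=(z^2-2\Lambda z+2\Lambda m-u)(z^2+2\Lambda z-2\Lambda m-u).
$$
All zeros of $\Delta$ are real, and one of them is multiple because there is only one band. Hence $u=m^2$ or $u=2\Lambda m-\Lambda^2$.

If $u=m^2$, then $\Delta=(z-m)^2((z+m)^2-4\Lambda^2)$ and $Y(m)=0$. But $Y=z^2e^G$ does not vanish off the band $[-m-2\Lambda,-m+2\Lambda]$. So $m\le\Lambda$.

If $u=2\Lambda m-\Lambda^2$, then $\Delta=(z-\Lambda)^2((z+\Lambda)^2-4\Lambda m)$. For $m<\Lambda$ the point $z=\Lambda$ would lie off the band, and $|Y/M|$ would attain the local minimum $1$ there. This contradicts the open mapping theorem, so $m\ge\Lambda$.

Expanding $P=Y+MM^*/Y$ at infinity gives $\int\rho=u+\Lambda^2$. By \eqref{derivatives}, $\Lambda\,\pa_\Lambda\cF^\inst$ equals $4m\Lambda$ for $\Lambda\le m$ and $2(m^2+\Lambda^2)$ for $\Lambda\ge m$. Integrating from $\Lambda=0$ and adding $\cF^\pert=2m^2\log(m/\Lambda)-3m^2$ gives the formula. The two expressions for the derivative differ by $2(\Lambda-m)^2$, and at $\Lambda=m$ we have $\Delta=(z-m)^3(z+3m)$.
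\end{proof}

\appendix

\section{Haar Unitary Matrices}\label{sec:Haar}

The eigenvalues $e^{i\theta_1},\ldots,e^{i\theta_n}$ of a Haar distributed element of $U(n)$ have the law
$$
\frac1{n!}\prod_{j<k}|e^{i\theta_j}-e^{i\theta_k}|^2\prod_j\frac{d\theta_j}{2\pi}.
$$

\begin{fact}\label{Fejer}
With respect to $d\theta/2\pi$, the one-point correlation function is $n$. The two-point correlation function is $n^2-nF_n(\theta-\theta')$, where $F_n(t)=\frac{\sin^2(nt/2)}{n\sin^2(t/2)}$ is the Fej\'er kernel.
\end{fact}

\begin{fact}\label{Szego}
For every smooth real function $f=\sum_lf_le^{il\theta}$ and every $n$,
$$
\bE\exp\sum_jf(\theta_j)\le\exp\Bigl(nf_0+\sum_{l\ge1}l|f_l|^2\Bigr).
$$
\end{fact}

The second fact is the monotone form of the strong Szeg\H o theorem \cite[Chapters 2 and 6]{Si}. The left side is the Toeplitz determinant $D_n$ of $e^f$. The ratio $D_{n+1}/D_n$ is the minimum of $\int|\Phi(e^{i\theta})|^2e^fd\theta/2\pi$ over monic polynomials $\Phi$ of degree $n$, so it is at least $e^{f_0}$ by Jensen's inequality. Thus $e^{-nf_0}D_n$ is nondecreasing, and by the strong Szeg\H o theorem its limit is $\exp\sum_{l\ge1}l|f_l|^2$.

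\end{document}
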